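\documentclass[prc,letterpaper,notitlepage,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Amax}{\mathcal{A}_{\max}}

\begin{document}
\title{Bounding the gluonic image of the nucleon through quarkonium production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Heavy quarkonium is produced at nonzero skewness, while the spatial density of gluons is defined at zero skewness, and the step between the two has so far required a model.
At leading order, positivity and QCD evolution bound the error of this step without one: the normalized Fourier transform of the amplitude lies below a true parton density at every impact parameter, and the missing weight equals the fraction by which the forward amplitude falls short of a maximum fixed by inclusive data.
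This gives two-sided limits on the median gluonic radius and a lower limit on the mean square radius.
\end{abstract}

\maketitle

\section{Towards a model-independent image of the gluons}

Gluons carry close to half of the momentum of a fast proton, but they have no electric charge and do not show up directly in its electromagnetic form factors.
Exclusive $J/\psi$ and $\Upsilon$ production is the main tool to locate them, and it is a central part of the program of the electron ion collider (EIC)~\cite{Accardi}.
In the projections of Refs.~\cite{Joosten,JoostenMeziani}, the transverse gluon profile is obtained from the Fourier transform of the $t$-distribution, with an uncertainty that covers statistics and the extrapolation in $t$.

There is a further uncertainty that better data on the $t$-distribution do not remove.
A generalized parton distribution (GPD) describes a density only at zero skewness $\xi$~\cite{Burkardt}, whereas the leading order (LO) amplitude probes the line $x=\xi$.
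Very different GPDs can give the same amplitude~\cite{Bertone}, and a recent study of Compton scattering finds that much of this `shadow' freedom survives evolution at finite precision~\cite{Cloet}.
At small $\xi$ the gap is usually closed with the Shuvaev transform~\cite{Shuvaev}, which amounts to a model for the $\xi$ dependence~\cite{KM}.
The most developed error estimate is that of Dutrieux, Winn and Bertone~\cite{DWB}, who find 10--20\% for the $J/\psi$ and 2--4\% for the $\Upsilon$.
They assume that the GPD at a low scale differs from the forward distribution by at most 60\% at $x=\xi$, and that this difference dies off exponentially in $x/\xi$.
They also set the $t$ dependence aside.

Such an assumption can be replaced by a measurement.
Martin and Ryskin~\cite{MR} noted that the Schwarz inequality at a low scale can be evolved into an upper limit on the forward amplitude, and they computed this limit numerically.
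The inequality was sharpened in Refs.~\cite{PST,Radyushkin} and extended to impact parameter space by Pobylitsa~\cite{Pobylitsa} and Diehl~\cite{Diehl02}.
The main result of the present paper, which to my knowledge is new, is that the distance from this upper limit controls the entire image.
Let $\A(0)$ be the imaginary part of the forward amplitude, $\Amax$ its upper limit, and $P(b)$ the Fourier transform of the imaginary part divided by $\Amax$.
Then
\begin{equation}
P(b)\le \bar p(b)\quad\text{for all } b,
\qquad
\int d^2b\,\big|\bar p(b)-P(b)\big|=\delta\equiv 1-\frac{\A(0)}{\Amax}.
\label{main}
\end{equation}
Here $\bar p$ is an average of the true, zero-skewness parton profiles, with known positive weights.
Both the weights and $\Amax$ depend only on the ordinary parton distribution functions (PDFs).

Two premises are used: leading-twist factorization with LO coefficient function and LO singlet evolution, and positivity of the parton density matrix at one scale $\mu_0$.
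No model for the dependence on $\xi$ or $t$ enters, so Eq.~\eqref{main} covers every shadow GPD that positivity allows.
Section~\ref{sec:pos} derives it.
Section~\ref{sec:max} evaluates $\Amax$ for power-law PDFs and shows that, for soft input at small $x$, $\bar p$ becomes the gluon profile at the hard scale.
Section~\ref{sec:radius} turns to the radius.

\section{Positivity, evolution and the error on the image}
\label{sec:pos}

Let $H_a,E_a$ be the gluon ($a=g$) and quark singlet ($a=q$) GPDs in the conventions of Ref.~\cite{Diehl03}.
The combinations that conserve the nucleon helicity are
\begin{equation}
h_a(x,\xi,t)=x^{n_a}\Big[H_a-\frac{\xi^2}{1-\xi^2}E_a\Big],\qquad n_g=0,\quad n_q=1 .
\end{equation}
Their forward limits are the momentum densities $f_g=xg$ and $f_q=x\Sigma$.
Write $t=t_0-(1-\xi^2)D^2$, with $t_0=-4\xi^2m_N^2/(1-\xi^2)$ and $\mathbf D$ a transverse vector, and define
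\begin{equation}
\tilde h_a(x,\xi,b)=\int\frac{d^2D}{(2\pi)^2}\,e^{-i\mathbf D\cdot\mathbf b}\,h_a(x,\xi,t),
\qquad
\tilde h_a(x,0,b)=f_a(x)\,p_a(x,b).
\end{equation}
The profiles $p_a$ are probability densities in the transverse plane~\cite{Burkardt}.
Distributions without a scale argument refer to $\mu_0$.

At LO, the imaginary part of the helicity-conserving amplitude for $\gamma^{(*)}p\to Vp$ is a known factor times~\cite{Ivanov,Flett}
\begin{equation}
\A(D)=h_g(\xi,\xi,t;\mu),\qquad \xi=\frac{x_V}{2-x_V},\qquad x_V=\frac{Q^2+M_V^2}{2p\cdot q},
\end{equation}
where $\mu>\mu_0$ is the hard scale.
The factor is fixed by $\alpha_s$, the kinematics and the leptonic width of $V$.
I take $\A(D)$ as the measured quantity.

The first ingredient is the positivity bound of Refs.~\cite{Pobylitsa,Diehl02}.
For $\xi<y<1$ it reads
\begin{equation}
|\tilde h_a(y,\xi,b)|\le e_a(y)\sqrt{p_a^+(y,b)\,p_a^-(y,b)},
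\label{pos}
\end{equation}
where
\begin{equation}
y_\pm=\frac{y\pm\xi}{1\pm\xi},\qquad
e_a(y)=\frac{\sqrt{f_a(y_+)f_a(y_-)}}{(1-\xi^2/y^2)^{n_a/2}},\qquad
p_a^\pm(y,b)=\frac{1}{(1\pm\xi)^2}\,p_a\Big(y_\pm,\frac{b}{1\pm\xi}\Big).
\end{equation}
The $p_a^\pm$ are again normalized, and $e_a=0$ for $y\ge1$.
To check the kinematic factors, remove a parton from each of the two nucleon states and give the remnant unit plus momentum.
The scalar product of the remnants is proportional to $(1-y)^{n_a-1}\sqrt{1-\xi^2}\,y^{-n_a}h_a$.
It depends on the transverse velocities of the nucleons only through their difference $(1-y)\mathbf D$.
By Bochner's theorem, its Fourier transform
\begin{equation}
K_a(y_+,y_-;\varrho)=(1-y)^{n_a+1}\sqrt{1-\xi^2}\;y^{-n_a}\,\tilde h_a\big(y,\xi,(1-y)\varrho\big)
\label{gram}
\end{equation}
is a positive semidefinite kernel in $(y_+,y_-)$ for each $\varrho$.
Since $1-y_\pm=(1-y)/(1\pm\xi)$, its $2\times2$ minors give Eq.~\eqref{pos}.

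The bound degenerates at $y=\xi$, where $y_-=0$.
The second ingredient, evolution, expresses $\A$ through the region $y>\xi$ at the lower scale.
With $d\tau=(\alpha_s/2\pi)\,d\ln\mu^2$ and a fixed number $n_f$ of flavors, the LO equations~\cite{Ji} for $x>\xi$ can be arranged as
\begin{align}
\partial_\tau H_a(x)={}&2C_a\int_x^\infty\! dy\,\frac{x^2-\xi^2}{y^2-\xi^2}\,\frac{H_a(y)-H_a(x)}{y-x}
+\sum_{a'}\int_x^\infty\! dy\,k_{aa'}H_{a'}(y)\nonumber\\
&+\Big[d_a-C_a\frac{x}{\xi}\ln\frac{x+\xi}{x-\xi}\Big]H_a(x),
\label{evol}
\end{align}
and likewise for $E_a$.
Here $C_g=C_A$, $C_q=C_F$, $d_g=\beta_0/2$, $d_q=3C_F/2$, $\beta_0=11-2n_f/3$, and
\begin{align}
k_{gg}&=2C_A\frac{(y-x)(x^2+y^2)}{(y^2-\xi^2)^2},&
k_{gq}&=C_F\Big[1+\frac{(y-x)^2}{y^2-\xi^2}\Big],\nonumber\\
k_{qg}&=n_f\frac{x^2-\xi^2+(y-x)^2}{(y^2-\xi^2)^2},&
k_{qq}&=C_F\frac{x+y}{y^2-\xi^2}.
\end{align}
The first term of Eq.~\eqref{evol} generates a Markov process in which $x$ jumps upward, so it preserves positivity.
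On a compact interval above $\xi$ the $k_{aa'}$ are bounded and nonnegative.
The last term is a bounded multiplication there, and it can be made nonnegative by adding a constant.
Every term of the Dyson series is then positive, and so is the evolution kernel.

To reach $x=\xi$, I use the known power-like solutions~\cite{Shuvaev,MKS,MS}.
For $\lambda>0$ let
\begin{equation}
\Psi^a_\lambda(z)=z^{-\lambda}\,{}_2F_1\Big(\frac{\lambda+n_a}{2},\frac{\lambda+n_a+1}{2};\lambda+\frac52;\frac1{z^2}\Big),
\qquad
\Psi^g_\lambda(1)=\frac{2^{\lambda+3}\,\Gamma(\lambda+\frac52)}{\sqrt\pi\,\Gamma(\lambda+4)} .
\end{equation}
An input $h_a=N_a\xi^{-\lambda}\Psi^a_\lambda(x/\xi)$ keeps its form under Eq.~\eqref{evol}, and the $N_a$ evolve like the coefficients of $x^{-\lambda}$ in the PDFs.
In particular $N_g(\mu)=\sum_aU_a(\lambda)N_a$, where the forward (DGLAP) kernels $G_a\ge0$ and their moments are defined by
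\begin{equation}
f_g(x;\mu)=\sum_a\int_0^\infty\! d\phi\,G_a(\phi)f_a(xe^\phi),\qquad
U_a(\lambda)=\int_0^\infty\! d\phi\,e^{-\lambda\phi}G_a(\phi).
\label{dglap}
\end{equation}
The $\Psi^a_\lambda$ are positive and continuous on $[1,\infty)$, so these solutions bound the positive kernels uniformly as $x\downarrow\xi$.
Any limit is a pair of positive measures $w_a$ on $z\ge1$, independent of $\xi$ and $t$, with
\begin{equation}
\A(D)=\sum_a\int w_a(dz)\,h_a(\xi z,\xi,t),\qquad
\int w_a(dz)\,\Psi^a_\lambda(z)=\Psi^g_\lambda(1)\,U_a(\lambda).
\label{w}
\end{equation}
The second relation fixes $w_a$ uniquely, as Eq.~\eqref{W} below shows.

The objects in Eq.~\eqref{main} can now be defined:
\begin{equation}
\Amax=\sum_a\int w_a(dz)\,e_a(\xi z),\qquad
\bar p(b)=\frac{1}{\Amax}\sum_a\int w_a(dz)\,e_a\,\frac{p_a^++p_a^-}{2},
\label{defs}
\end{equation}
and $P(b)=\Amax^{-1}\int d^2D\,(2\pi)^{-2}e^{-i\mathbf D\cdot\mathbf b}\A(D)$.
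A sufficient condition for $\Amax$ to be finite is given in Sec.~\ref{sec:max}.
Subtracting,
\begin{equation}
\bar p(b)-P(b)=\frac{1}{\Amax}\sum_a\int w_a(dz)\Big[e_a\,\frac{p_a^++p_a^-}{2}-\tilde h_a(\xi z,\xi,b)\Big].
\label{deficit}
\end{equation}
The bracket is nonnegative by Eq.~\eqref{pos} and the inequality between arithmetic and geometric means.
Hence $P\le\bar p$.
The density $\bar p$ integrates to one, and $P$ integrates to $\A(0)/\Amax$.
This proves Eq.~\eqref{main}, at any $\xi$ and with quark mixing included.

The same argument limits shadow GPDs.
The difference $e_a-h_a(\xi z,\xi,t_0)$ is nonnegative and has weighted integral $\delta\Amax$.
Two positive sets of GPDs with the same PDFs and the same $\A(0)$ therefore obey
\begin{equation}
\sum_a\int w_a(dz)\,\big|h_a-h_a'\big|(\xi z,\xi,t_0)\le2\delta\,\Amax .
\end{equation}

One can also compare $P$ with the gluon profile $p_g(x,b;\mu)$ at the hard scale and at a single $x$.
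Apart from the dilations by $1\pm\xi$, the density $\bar p$ is an average of the input profiles $p_a(x',b)$ with a probability weight $\nu_a(dx')$.
This weight is the sum of the images of $w_ae_a/(2\Amax)$ under the two maps $z\mapsto x'=y_\pm$.
By Eq.~\eqref{dglap}, which holds at each $b$, $p_g(x,b;\mu)$ is an average of the same profiles with another weight.
This weight and its distance from $\nu_a$ are
\begin{equation}
\nu'_a(dx')=\frac{G_a(\ln\frac{x'}{x})\,f_a(x')}{f_g(x;\mu)}\,\frac{dx'}{x'},
\qquad
\eta=\frac12\sum_a\int|\nu_a-\nu'_a| .
\end{equation}
The number $\eta$ is calculable from the PDFs, and $x$ may be chosen to minimize it.

Let $\Phi_P(R)$, $\bar\Phi(R)$ and $\Phi_g(R)$ be the integrals of $P$, $\bar p$ and $p_g(x,b;\mu)$ over the disk $b<R$.
Equation~\eqref{main} gives
\begin{equation}
\Phi_P(R)\le\bar\Phi(R)\le\Phi_P(R)+\delta .
\label{disk}
\end{equation}
Undoing the dilations rescales $R$ by a factor between $1-\xi$ and $1+\xi$.
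Replacing $\nu$ by $\nu'$ changes a probability by at most $\eta$.
The fraction of gluons inside any radius is thus confined to
\begin{equation}
\Phi_P\big((1-\xi)R\big)-\eta\;\le\;\Phi_g(R)\;\le\;\Phi_P\big((1+\xi)R\big)+\delta+\eta .
\label{gluon}
\end{equation}

\section{The largest allowed amplitude and the small-$x$ limit}
\label{sec:max}

These bounds are useful only if $\delta$ and $\eta$ can be small, which requires $\Amax$ to lie close to the amplitude one expects.
The numerical results of Ref.~\cite{MR} suggest that it does, and two analytic results make this precise.
Both depend on the evolution length $s=2C_A\tau$.

The first concerns power-law PDFs.
Suppose that $f_a(x)\le N_ax^{-\lambda}$ with $0<\lambda<\min(s,1)$.
Then, for all $\xi$ and $t$,
\begin{equation}
|\A|\le\Amax\le\frac{(1-\xi^2)^{\lambda/2}}{\xi^{\lambda}}\sum_aN_a\sum_{k=0}^\infty c^a_k\,\Psi^g_{\lambda+2k}(1)\,U_a(\lambda+2k)<\infty,
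\label{series}
\end{equation}
with
\begin{equation}
c^a_k=\frac{\big(\frac{\lambda+n_a}{2}\big)_k\big(\frac{\lambda+4-n_a}{2}\big)_k}{k!\,(\lambda+\frac32+k)_k}>0 ,
\end{equation}
where $(u)_k$ is the rising factorial.
If $x^\lambda f_a\to N_a$ at small $x$, the second inequality becomes an asymptotic equality as $\xi\to0$.
The term $k=0$ is then the Shuvaev result $R_g\,f_g(2\xi;\mu)$, with $R_g=2^\lambda\Psi^g_\lambda(1)$~\cite{Shuvaev}.
The other terms measure how far any GPD can exceed it.

To derive Eq.~\eqref{series}, put $\alpha=(\lambda+n_a)/2$.
The hypothesis bounds $e_a(\xi z)$ by $N_a(1-\xi^2)^{\lambda/2}\xi^{-\lambda}$ times
\begin{equation}
z^{-\lambda}(1-z^{-2})^{-\alpha}=\sum_{k=0}^\infty c^a_k\,\Psi^a_{\lambda+2k}(z).
\label{expand}
\end{equation}
With $c=\lambda+\frac52$ and $\beta=\alpha+\frac12$, the coefficients of $z^{-\lambda-2m}$ on the two sides agree if
\begin{equation}
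\sum_{k=0}^m(-1)^k\,\frac{c-1+2k}{c-1}\,\frac{(c-1)_k(c-\beta)_k(-m)_k}{k!\,(\beta)_k(c+m)_k}=\frac{(c)_m}{(\beta)_m},
\end{equation}
which is the terminating well-poised ${}_4F_3(-1)$ sum~\cite{Bailey}.
All terms in Eq.~\eqref{expand} are positive, so it can be integrated term by term with Eq.~\eqref{w}.
At large $k$, Stirling's formula gives $c_k^a\Psi^g_{\lambda+2k}(1)=O(k^{\lambda-1})$.
The diagonal anomalous dimensions behave as $-2C_a\ln k+O(1)$ and the off-diagonal ones as $O(1/k)$.
Hence $U_g=O(k^{-s}+k^{-2})$ and $U_q=O(k^{-1})$, and the series converges.
The asymptotic equality follows by dominated convergence.

As an illustration, neglect quark mixing.
The ratio of the $k$th term to the Shuvaev term is then
\begin{equation}
\frac{\lambda+\frac32+2k}{\lambda+\frac32}\,\frac{(\frac\lambda2)_k(\lambda+\frac32)_k}{k!\,(\frac{\lambda+5}{2})_k}\;e^{s[\gamma(\lambda+2k)-\gamma(\lambda)]},
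\qquad
\gamma(\lambda)=\frac1{\lambda(\lambda+1)}+\frac1{(\lambda+2)(\lambda+3)}-\psi(\lambda+2).
\end{equation}
Take $\lambda=0.2$ and $s=0.7$, which is typical of evolution from $1.3$~GeV to $M_\Upsilon/2$.
The first four ratios are $0.46$, $0.20$, $0.12$ and $0.08\%$.
The rest fall as $k^{-3/2}$ and add about $0.75\%$.
In this example no positive GPD exceeds the Shuvaev value by more than about $1.6\%$ as $\xi\to0$, and a GPD that attains that value has $\delta\approx0.016$.
This limit sets in slowly, and the gap is larger at accessible $\xi$.
For $n_f=4$ it is about a quarter of the input density $f_g(\xi)$, so that a rough estimate is $\delta\sim0.25\,f_g(\xi)/f_g(\xi;\mu)$.

The second result concerns soft input, where the rise at small $x$ is generated by evolution.
Suppose that the $f_a$ are bounded and positive on $(0,1)$, and that $xf_a'/f_a$ is bounded on $(0,x_0]$ for every $x_0<1$.
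Then, for $\xi\to0$ at fixed $s>0$ and fixed $x/\xi$,
\begin{equation}
\eta\to0,\qquad \frac{\Amax}{f_g(x;\mu)}\to1,\qquad
\delta=1-r+o(1),\qquad r\equiv\frac{h_g(\xi,\xi,t_0;\mu)}{f_g(x;\mu)} .
\label{smallx}
\end{equation}
The skewness ratio $r$ is known to tend to one for input that is smooth in $\xi$~\cite{Shuvaev,MKS}.
Equation~\eqref{smallx} needs no smoothness in $\xi$.
It says that $r$ cannot exceed one asymptotically, and that its shortfall from one is the error on the image.

The derivation starts by showing that
\begin{equation}
z\,w_a(z)/G_a(\ln z)\to1\qquad(z\to\infty),
\label{tail}
\end{equation}
where $w_a(z)$ is the density of $w_a$.
This behavior was seen numerically in Ref.~\cite{DWB}.
Expanding in $1/z$ verifies the following form of the Shuvaev transform, with $B$ the Euler beta function:
\begin{equation}
\Psi^g_\lambda(z)=\frac{2^{\lambda+3/2}}{B(\lambda,\frac52)}\int_0^\infty\! d\phi\,e^{-(\lambda+3/2)\phi}(\cosh\phi-z)_+^{3/2},
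\qquad
\Psi^q_\lambda=-\frac z\lambda\,\partial_z\Psi^g_\lambda .
\end{equation}
Define $W_g(u)=\int w_g(dz)(u-z)_+^{3/2}$ and $W_q(u)=\frac32\int w_q(dz)\,z\,(u-z)_+^{1/2}$.
The second relation in Eq.~\eqref{w} becomes an equality of Laplace transforms in $\phi$.
Since $\cosh\phi-1=\frac12e^\phi(1-e^{-\phi})^2$, its solution is
\begin{equation}
W_a(\cosh\phi)=\Big(\frac{e^\phi}{2}\Big)^{3/2}\partial_\phi^{\,n_a}I_a(\phi),\qquad
I_a(\phi)=\int_0^\phi\! d\phi'\,G_a(\phi-\phi')\chi(\phi'),\qquad \chi(\phi)=(1-e^{-\phi})^3 .
\label{W}
\end{equation}
Write $W_a(u)=u^{3/2}L_a(\ln u)$ and $\ell=\ln z$.
Abel inversion gives
\begin{equation}
z\,w_a(z)=\frac{4}{3\pi}(\partial_\ell+1)(\partial_\ell+2)\,\partial_\ell^{\,1-n_a}\int_0^1\frac{dv\,v^{3/2}}{\sqrt{1-v}}\,L_a(\ell+\ln v).
\label{abel}
\end{equation}

The forward kernels have the double-logarithmic form $G_a(\phi)\sim\text{const}_a\,\phi^{-3/4}e^{2\sqrt{s\phi}}$~\cite{DLA}, so a fixed shift of $\phi$ leaves them asymptotically unchanged.
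Because $\chi$ vanishes to third order at the origin, the first three derivatives of $I_a$ are convolutions of $G_a$ with $\chi'$, $\chi''$ and $\chi'''$.
These functions decay exponentially and integrate to $1$, $0$ and $0$.
Dominated convergence gives $I_a'/G_a\to1$, $I_a''/G_a\to0$ and $I_a'''/G_a\to0$.
Next, $L_a(\ln\cosh\phi)=(1+e^{-2\phi})^{-3/2}\partial_\phi^{\,n_a}I_a$ and $\ln\cosh\phi=\phi-\ln2+O(e^{-2\phi})$.
Therefore $\partial_\ell^{\,1-n_a}L_a\sim G_a(\ell)$, and its next two derivatives are $o(G_a)$.
The part of $W_a$ at bounded $u$, split off with a smooth cutoff, contributes only $O(z^{-5/2})$ to Eq.~\eqref{abel}.
Dominated convergence in $v$, with $\int_0^1dv\,v^{3/2}(1-v)^{-1/2}=3\pi/8$, then yields Eq.~\eqref{tail}.

Now compare the unnormalized weights $\Amax\nu_a$ and $f_g(x;\mu)\nu'_a$.
The total mass of the second is at least a constant times $G_g(\ln\frac1\xi)$, which diverges.
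Fix a large $Z$ and an $x_0$ close to one.
The region $x'<Z\xi$ has bounded mass in both weights, since the $f_a$ are bounded and Eq.~\eqref{expand} is $w_a$-integrable for small $\lambda$.
The region $x'>x_0$ has relative mass $O(1-x_0)$ in both.
In between, $y_\pm=y[1+O(1/Z)]$, and hence $e_a(y)=f_a(y_\pm)[1+O(1/Z)]$.
By Eq.~\eqref{tail}, the ratio of the two weights in this region tends to one uniformly as $Z\to\infty$.
Taking $\xi\to0$, then $Z\to\infty$, then $x_0\to1$ proves Eq.~\eqref{smallx}.

\section{Core, halo and the gluonic radius of the proton}
\label{sec:radius}

One aim of gluon imaging is to learn whether the gluons form a compact core or an extended halo~\cite{Joosten}.
Equation~\eqref{main} limits how much can be hidden in either, and it can be applied without an extrapolation to large $|t|$.
Let $\bar F(D)$ be the Fourier transform of $\bar p$, which is an average of zero-skewness form factors.
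The difference $\bar p-P$ is nonnegative with total weight $\delta$, and $-0.403<J_0\le1$.
At each measured $t$, therefore,
\begin{equation}
-0.403\,\delta\;\le\;\bar F(D)-\frac{\A(D)}{\Amax}\;\le\;\delta .
\label{ff}
\end{equation}
Equation~\eqref{main} also survives smearing with the normalized kernel $J_1^2(D_{\max}b/2)/(\pi b^2)$, and the smeared image involves only $D\le D_{\max}$.
The forward point is still needed to determine $\delta$.

The mean square radius of $\bar p$ has two lower limits,
\begin{equation}
\langle b^2\rangle\ge\frac{4}{D^2}\,\frac{\A(0)-\A(D)}{\Amax},
\qquad
\langle b^2\rangle\ge4(1-\delta)(1-\xi^2)\,\frac{d\ln\A}{dt}\Big|_{t_0}.
\label{rms}
\end{equation}
The first follows from Eq.~\eqref{ff} and $1-J_0(u)\le u^2/4$, and the second is its limit as $D\to0$.
The first remains valid if $\A(D)$ is replaced by the value inferred from the full cross section, because the real part and the helicity-flip amplitude can only increase that value.

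The radius $R_{1/2}$ that contains half of the gluons is bounded on both sides by Eq.~\eqref{gluon}.
For $\A^2\propto e^{B_Vt}$ one has $\Phi_P(R)=(1-\delta)\big[1-e^{-R^2/[2B_V(1-\xi^2)]}\big]$.
If $\delta+\eta<\frac12$, it follows that
\begin{equation}
\frac{1-\xi}{1+\xi}\,\ln\frac{1-\delta}{\frac12+\eta}
\;\le\;\frac{R_{1/2}^2}{2B_V}\;\le\;
\frac{1+\xi}{1-\xi}\,\ln\frac{1-\delta}{\frac12-\delta-\eta}.
\label{median}
\end{equation}
For small $\xi$ and $\eta$, the values $\delta=0.05$, $0.1$ and $0.2$ fix $R_{1/2}$ to about $\pm4\%$, $\pm8\%$ and $\pm19\%$.

Positivity cannot improve Eq.~\eqref{disk} or the second limit in Eq.~\eqref{rms}, and it gives no upper limit on $\langle b^2\rangle$ when $\delta>0$.
To see this, take any PDFs and any two radial probability densities $\pi_0,\pi_1$.
Set $E_a$ and all polarized GPDs to zero, and choose
\begin{equation}
\tilde h_a(y,\xi,b)=\frac{e_a(y)}{(1-y)^2}\Big[(1-\delta)\,\pi_0\Big(\frac b{1-y}\Big)+\delta\,\theta(\xi)\,\pi_1\Big(\frac b{1-y}\Big)\Big],
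\qquad
\theta(\xi)=\Big(1-\frac{\operatorname{artanh}|\xi|}{\operatorname{artanh}\xi_0}\Big)_+ .
\end{equation}
The kernel~\eqref{gram} then has the form $u_a(y_+)u_a(y_-)[(1-\delta)\pi_0(\varrho)+\delta\,\theta\,\pi_1(\varrho)]$.
Since $2\operatorname{artanh}\xi=\ln(1-y_-)-\ln(1-y_+)$ and the triangle function is positive definite, all positivity conditions hold.
For every $\xi\ge\xi_0$ and every $\mu$, the function $\A(D)$ is independent of $\pi_1$ and $\A(0)=(1-\delta)\Amax$.
Shrinking $\pi_1$ to the origin saturates the upper limit in Eq.~\eqref{disk} and the second limit in Eq.~\eqref{rms}.
Moving $\pi_1$ outward saturates the lower limit in Eq.~\eqref{disk} and makes $\langle b^2\rangle$ arbitrarily large.
The example also shows that $\delta$ cannot be found from shapes alone, so an absolute normalization is essential.
It does not impose polynomiality, and whether polynomiality tightens the bounds remains open.

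The argument extends beyond LO in a conditional form.
Suppose that Eq.~\eqref{pos} holds in the chosen scheme, which is not automatic~\cite{CRS}.
Suppose also that the observable has the form~\eqref{w} with a signed kernel $w_a=w_a^+-w_a^-$.
Define $\Amax$, $\bar p$ and $\delta$ with $w_a^+$, and let $\A_-=\sum_a\int w_a^-e_a$.
The $w^-$ part of $P$ has norm at most $\A_-/\Amax$.
The $w^+$ part falls below $\bar p$ by a total weight of at most $\delta+\A_-/\Amax$.
Hence
\begin{equation}
\int d^2b\,|\bar p-P|\le\delta+2\A_-/\Amax .
\end{equation}
I have not evaluated $\A_-$ at next-to-leading order, nor have I extracted $\delta$ from data.
In practice, an upper limit on $\delta$ must include the uncertainties of the PDFs, of the phase of the amplitude, and of radiative and relativistic corrections to its normalization.
These corrections are sizable for the $J/\psi$.
The $\Upsilon$ is the better probe, because it combines smaller corrections with a longer evolution.

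\section{Conclusion}

How well does the Fourier transform of a quarkonium amplitude represent the gluons in the proton?
At leading order, the experiment itself can answer this question.
The transform is a pointwise lower limit on a true parton profile, and the weight it misses is the fraction $\delta$ by which the forward amplitude falls short of its positivity limit.
The assumed skewness uncertainty of earlier work is thereby replaced by a measurable one that covers all impact parameters.
For soft input at small $x$, the profile is that of the gluons at the hard scale, and $\delta$ is one minus the skewness ratio.
An absolutely normalized measurement of $\Upsilon$ production, combined with inclusive PDFs, can therefore bracket the median gluonic radius and bound the mean square radius from below without a model for the GPD.

\begin{thebibliography}{99}
\bibitem{Accardi} A.~Accardi \textit{et al.}, Eur. Phys. J. A \textbf{52}, 268 (2016).
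\bibitem{Joosten} S.~Joosten, arXiv:1803.08615.
\bibitem{JoostenMeziani} S.~Joosten and Z.-E.~Meziani, PoS \textbf{QCDEV2017}, 017 (2018).
\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D \textbf{62}, 071503 (2000).
\bibitem{Bertone} V.~Bertone, H.~Dutrieux, C.~Mezrag, H.~Moutarde and P.~Sznajder, Phys. Rev. D \textbf{103}, 114019 (2021).
\bibitem{Cloet} I.~Clo\"et, E.~Constantinescu, A.~Ganguli, E.~Moffat and J.~Terry, arXiv:2612.00206.
\bibitem{Shuvaev} A.~G.~Shuvaev, K.~J.~Golec-Biernat, A.~D.~Martin and M.~G.~Ryskin, Phys. Rev. D \textbf{60}, 014015 (1999).
\bibitem{KM} K.~Kumeri\v{c}ki and D.~M\"uller, Nucl. Phys. B \textbf{841}, 1 (2010).
\bibitem{DWB} H.~Dutrieux, M.~Winn and V.~Bertone, Phys. Rev. D \textbf{107}, 114019 (2023), arXiv:2302.07861.
\bibitem{MR} A.~D.~Martin and M.~G.~Ryskin, Phys. Rev. D \textbf{57}, 6692 (1998).
\bibitem{PST} B.~Pire, J.~Soffer and O.~Teryaev, Eur. Phys. J. C \textbf{8}, 103 (1999).
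\bibitem{Radyushkin} A.~V.~Radyushkin, Phys. Rev. D \textbf{59}, 014030 (1999).
\bibitem{Pobylitsa} P.~V.~Pobylitsa, Phys. Rev. D \textbf{66}, 094002 (2002).
\bibitem{Diehl02} M.~Diehl, Eur. Phys. J. C \textbf{25}, 223 (2002); \textbf{31}, 277(E) (2003).
\bibitem{Diehl03} M.~Diehl, Phys. Rept. \textbf{388}, 41 (2003).
\bibitem{Ivanov} D.~Yu.~Ivanov, A.~Sch\"afer, L.~Szymanowski and G.~Krasnikov, Eur. Phys. J. C \textbf{34}, 297 (2004); \textbf{75}, 75(E) (2015).
\bibitem{Flett} C.~A.~Flett, J.~A.~Gracey, S.~P.~Jones and T.~Teubner, JHEP \textbf{08}, 150 (2021).
\bibitem{Ji} X.~Ji, Phys. Rev. D \textbf{55}, 7114 (1997).
\bibitem{MKS} A.~Manashov, M.~Kirch and A.~Sch\"afer, Phys. Rev. Lett. \textbf{95}, 012002 (2005); M.~Kirch, A.~Manashov and A.~Sch\"afer, Phys. Rev. D \textbf{72}, 114006 (2005).
\bibitem{MS} D.~M\"uller and A.~Sch\"afer, Nucl. Phys. B \textbf{739}, 1 (2006).
\bibitem{Bailey} W.~N.~Bailey, \textit{Generalized Hypergeometric Series} (Cambridge University Press, 1935), Sec.~4.4.
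\bibitem{DLA} A.~De~R\'ujula \textit{et al.}, Phys. Rev. D \textbf{10}, 1649 (1974); R.~D.~Ball and S.~Forte, Phys. Lett. B \textbf{335}, 77 (1994).
\bibitem{CRS} J.~Collins, T.~C.~Rogers and N.~Sato, Phys. Rev. D \textbf{105}, 076010 (2022).
\end{thebibliography}

\end{document}
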